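\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\title{The threshold Ramsey multiplicity of unbalanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey multiplicity $M(H,n)$ is the least number of monochromatic copies of $H$ in a red/blue edge-coloring of $K_n$. Its value at the Ramsey number $r(H)$ is the threshold Ramsey multiplicity $m(H)$. Let $T$ be a large tree of bounded degree on $k$ vertices, with bipartition classes of sizes $t_1\ge t_2$. For $t_1\ge 4t_2$ we prove that
$$m(T)=\bigl(1-O(1/k)\bigr)\frac{t_1!\,(t_1-1)!}{(t_1-t_2-1)!\,|\Aut(T)|},$$
and we characterize the trees for which the error term vanishes. They include all caterpillars in this range and all complete $d$-ary trees with $d\ge4$. We obtain the same precision for $M(T,n)$, and describe the extremal colorings, whenever $r(T)\le n=O(k)$. For arbitrary $t_1>t_2$ we determine $M(T,n)$ up to a constant factor when $4k^2/(t_1-t_2)\le n=O(k)$.
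\end{abstract}

\section{Introduction}

For a graph $H$, the Ramsey number $r(H)$ is the least $n$ for which no red/blue edge-coloring of $K_n$ avoids a monochromatic copy of $H$. The smallest number of monochromatic copies of $H$ in a coloring of $K_n$ is denoted by $M(H,n)$, and $m(H)=M(H,r(H))$ is called the threshold Ramsey multiplicity. If $H$ is a fixed tree and $n\to\infty$, then a random coloring is asymptotically optimal, by a theorem of Sidorenko~\cite{Sid}. Far less is known when $n$ is comparable with the order of $H$. Harary and Prins, who began the systematic study of $m(H)$, settled the case of stars.

\begin{theorem}[Harary and Prins \cite{HP}]
Let $t\ge2$. Then $m(K_{1,t})=1$ if $t$ is even, and $m(K_{1,t})=2t$ if $t$ is odd.
\end{theorem}

They also asked about paths and cycles. Conlon, Fox, Sudakov, and Wei~\cite{CFSWodd,CFSW} proved the lower bound $(ck)^k$ for paths and cycles on $k$ vertices, and conjectured exact values coming from split colorings. The \emph{split coloring} $\chi(a,b)$ consists of two blue cliques of orders $a$ and $b$, with all cross-edges red. Huang, Lu, Yang, and Chen~\cite{HLYC} confirmed the conjecture for long odd cycles, which became the second infinite family, after stars, with a known threshold multiplicity. In the bipartite cases the conjectures are false. Huang, Yang, and Chen~\cite{HYC} saved a power of $k$ for odd paths and even cycles, using a sparse random set of blue cross-edges, and saved a constant factor for even paths.

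This leaves the question of which bipartite graphs do have an optimal split coloring. Trees are the natural class to examine: they include both stars and paths, and their Ramsey numbers are known when the degrees are not too large. The following formula was conjectured by Burr~\cite{Burr} and proved asymptotically by Haxell, \L uczak, and Tingley~\cite{HLT}.

\begin{theorem}[Montgomery, Pavez-Sign\'e, and Yan \cite{MPY}]\label{thm:MPY}
There is $c>0$ such that every $k$-vertex tree $T$ with maximum degree at most $ck$ and bipartition classes of sizes $t_1\ge t_2$ satisfies
$$r(T)=\max\{2t_1,\,t_1+2t_2\}-1.$$
\end{theorem}

We prove a counting version of this theorem for unbalanced trees. Fix constants $\Delta\ge2$ and $C\ge2$. Throughout, $T$ is a tree with $k$ vertices, maximum degree at most $\Delta$, and bipartition classes of sizes $t_1\ge t_2$. For an edge $e$, let $s(e)$ be the order of the smaller component of $T-e$. We call $(T,n)$ \emph{admissible} if $n\le Ck$ and at least one of the following holds:
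\begin{itemize}
\item[(A)] $t_1\ge4t_2$ and $n\ge 2t_1-1$;
\item[(B)] $t_1>t_2$ and $n\ge 4k^2/(t_1-t_2)$.
\end{itemize}
Put $a=\lceil n/2\rceil$, $b=\lfloor n/2\rfloor$ and $\chi_n=\chi(a,b)$. With $(x)_j=x(x-1)\cdots(x-j+1)$, define
$$F_j=(a)_j(b)_{k-j}+(a)_{k-j}(b)_j .$$
In $\chi_n$ there are $F_{t_2}$ red embeddings and $F_0$ blue embeddings of $T$. Hence
$$M(T,n)\le U(T,n):=\frac{F_{t_2}+F_0}{|\Aut(T)|}.$$

The red copies in $\chi_n$ are scarce because they must put $t_1$ vertices in one part and only $t_2$ in the other. A copy that is spread more evenly can be placed in exponentially more ways. A single red edge inside a part, or a large bounded matching of blue cross-edges, already permits such copies. For this reason the sparse random recoloring of~\cite{HYC} cannot help here. The harder task is to exclude colorings that are far from $\chi_n$.

Our main results are as follows. In all of them $k$ is sufficiently large, and the constants $K,c>0$ depend only on $\Delta$ and $C$ (and on $\delta$ in Theorem~\ref{thm:stab}).

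\begin{theorem}\label{thm:threshold}
If $t_1\ge4t_2$, then
$$\Bigl(1-\frac Kk\Bigr)\frac{t_1!\,(t_1-1)_{t_2}}{|\Aut(T)|}\le m(T)\le\frac{t_1!\,(t_1-1)_{t_2}}{|\Aut(T)|}.$$
The upper bound is attained if and only if $\sum_{e}\max\{s(e)-t_2,0\}\ge2$. In that case $\chi(t_1,t_1-1)$ is the only extremal coloring, up to relabeling and exchanging the colors.
\end{theorem}

\begin{theorem}\label{thm:exact}
Let $(T,n)$ be admissible with $t_1\ge(2+1/C)t_2$, which is automatic under {\rm(A)}.
\begin{enumerate}
\item[(i)] Up to relabeling and exchanging the colors, every extremal coloring of $K_n$ arises from $\chi_n$ by recoloring at most $K$ cross-edges. Moreover, $M(T,n)\ge(1-K/k)\,U(T,n)$.
\item[(ii)] $M(T,n)=U(T,n)$ if and only if $\sum_e F_{s(e)}\ge(k-1)F_{t_2}$. If this inequality is strict, then $\chi_n$ is the only extremal coloring.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:order}
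If $(T,n)$ is admissible, then $c\,U(T,n)\le M(T,n)\le U(T,n)$.
\end{theorem}

\begin{theorem}\label{thm:stab}
Let $\delta>0$ and let $(T,n)$ be admissible. Up to relabeling and exchanging the colors, every coloring of $K_n$ with at most $e^{ck}U(T,n)$ monochromatic copies of $T$ differs from $\chi_n$ on at most $\delta n^2$ edges.
\end{theorem}

In particular, we obtain the exact value of $M(T,n)$ for all $n\le Ck$ when $T$ is a large complete $d$-ary tree with $d\ge4$, or a large bounded-degree caterpillar with $t_1\ge4t_2$. Our results do not cover paths, and we do not claim that the constant $4$ in (A) is best possible; see Section~\ref{sec:remarks}.

The division into colorings close to and far from a split coloring follows~\cite{CFSW,HLYC,MPY}. Counting large subgraphs through the entropy of a random walk goes back to Cuckler and Kahn~\cite{CK}, and Joos and Schrodt~\cite{JS} used it for trees. A weighted reduced graph is used in a similar way in~\cite{HLYC}. The main new step is an entropy inequality for graphs of density about $1/2$, obtained from a walk that pushes the smaller class of $T$ towards vertices of high degree.

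We prove Theorem~\ref{thm:stab} in Section~\ref{sec:stab}, Theorems~\ref{thm:exact} and~\ref{thm:order} in Section~\ref{sec:exact}, and Theorem~\ref{thm:threshold} in Section~\ref{sec:threshold}.

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

\subsection{Exponential rates}

Let $N(\chi)$ be the number of monochromatic embeddings of $T$ in a coloring $\chi$. This is $|\Aut(T)|$ times the number of monochromatic copies. When $T$ is rooted, $T_x$ denotes the subtree formed by $x$ and its descendants.

To prove each theorem, it suffices to consider a sequence of instances with $k\to\infty$ and to verify the conclusion along a subsequence. We therefore pass to subsequences freely, and assume that
$$k/n\to\kappa,\qquad t_1/k\to\alpha,\qquad t_2/k\to\beta,$$
and that one of (A), (B) holds throughout. Note that $\kappa\ge1/C$, and that $\beta\ge1/\Delta$ because $k-1\le\Delta t_2$. In case (A) we have $\alpha\ge4/5$, and in case (B) we have $\kappa\le(\alpha-\beta)/4$. In both cases $\alpha>\beta$ and $\kappa\alpha\le1/2$.

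A direct calculation gives
\begin{equation}\label{eq:F}
F_j=(a)_j(a)_{k-j}\cdot\begin{cases}2,&n\text{ even},\\ 2-k/a,&n\text{ odd}.\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{eq:Fratio}
F_{j+1}\ge\Bigl(1+\frac{k-2j-1}{a}\Bigr)F_j\qquad(0\le j<k/2).
\end{equation}
In particular $F_0\le e^{-\Omega(k)}F_{t_2}$.

We say that a quantity has \emph{rate} $E$ if it equals $n^ke^{(E+o(1))k}$. Define
$$\Psi(w)=w+\Bigl(\frac1\kappa-w\Bigr)\log(1-\kappa w),\qquad
\ell(z,x)=\int_0^x\log(z-\kappa s)\,ds=z\Bigl(\frac xz\log z-\Psi\Bigl(\frac xz\Bigr)\Bigr),$$
for $0\le\kappa w\le1$ and $0\le\kappa x\le z$. Here $\Psi''(w)=\kappa/(1-\kappa w)$ and $\Psi'''>0$, and $\ell$ is strictly concave in each variable. By Stirling's formula, if $u=(z+o(1))n$ and $j=(x+o(1))k\le u$, then $(u)_j=n^je^{(\ell(z,x)+o(1))k}$. Put
$$E(x)=\ell(1/2,x)+\ell(1/2,1-x)=-\log2-\tfrac12\bigl(\Psi(2x)+\Psi(2-2x)\bigr)\qquad(\beta\le x\le\alpha).$$
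Then $N(\chi_n)$ has rate $E_0:=E(\alpha)$. Since $E$ is strictly concave and symmetric about $1/2$,
\begin{equation}\label{eq:concave}
E(x)>E_0\qquad\text{for }\beta<x<\alpha.
\end{equation}
For the rest of this section, $\chi$ is a coloring with $N(\chi)\le e^{o(k)}N(\chi_n)$. We must show that it differs from $\chi_n$ on $o(n^2)$ edges.

\subsection{Counting trees in the reduced graph}

Apply Szemer\'edi's regularity lemma (see~\cite{KS}) with parameter $\eps$. We get disjoint clusters $V_1,\dots,V_L$ of a common size $\nu$ that cover all but $\eps n$ vertices. Here $1/\eps\le L\le L_0(\eps)$, and all but $\eps L^2$ pairs of clusters are $\eps$-regular in both colors. Recall that if $(V_i,V_j)$ is $\eps$-regular of density $\rho$ and $W\subseteq V_j$ has size at least $\eps\nu$, then all but $\eps\nu$ vertices of $V_i$ have at least $(\rho-\eps)|W|$ neighbors in $W$.

We let $\eps\to0$ as slowly as needed, so that any error which tends to zero for fixed $\eps$ remains negligible. Put $d=\eps^{1/3}$.

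The \emph{reduced matrix} $R$ of a color is defined as follows. The entry $R_{ij}$ is the density of $(V_i,V_j)$ in that color if $i\ne j$, the pair is $\eps$-regular, and this density is at least $d$. Otherwise $R_{ij}=0$. We regard $R$ as a weighted graph on $[L]$, and write $\E$ for the uniform average over $[L]$ or $[L]^2$.

A \emph{plan} for $R$ is a nonnegative $L\times L$ matrix $p$ with $\E p=1$ such that
\begin{itemize}
\item $p_{ij}=0$ whenever $R_{ij}=0$, and every positive entry of $p$ is at least $d^3/L$;
\item the positive entries of $p$ form a connected bipartite graph between the nonzero rows and the nonzero columns.
\end{itemize}
Let $f_i=\E_jp_{ij}$ and $g_j=\E_ip_{ij}$. The \emph{load} of $p$ is $w=\alpha f+\beta g$. For $0\le\gamma\le1$ set
$$S_\gamma(p)=(1-\gamma)\,\E f\log f+\gamma\,\E g\log g-\E\,p\log(p/R).$$
If the random pair $(I,I')$ has distribution $p/L^2$ and $H$ denotes entropy, then
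\begin{equation}\label{eq:entropy}
S_\gamma(p)=\gamma H(I\mid I')+(1-\gamma)H(I'\mid I)+\E\,p\log R-\log L.
\end{equation}
In particular, $S_\gamma$ is concave in $p$.

\begin{claim}\label{cl:count}
Let $p$ be a plan with $\kappa w_i\le1-c_0$ for all $i$, where $c_0>0$ is a constant. Then the number of embeddings of $T$ in the color of $R$ is at least
$$n^k\exp\bigl((S_\alpha(p)-\E\Psi(w)-o(1))k\bigr).$$
\end{claim}

\begin{proof}
We first assign the vertices of $T$ to clusters. Root $T$ in its larger class and generate a random map $h:V(T)\to[L]$ as follows. The image of the root has the law of $I$. Given the image of its parent, a vertex of the smaller class is mapped according to the conditional law of $I'$ given $I$, and a vertex of the larger class according to that of $I$ given $I'$. Then every edge, read from the larger class to the smaller, has law $p/L^2$.

Along any path of $T$ the images form a Markov chain. Its two-step chains are irreducible and have positive diagonal, and their positive transition probabilities are bounded below in terms of $\eps$. So for fixed $\eps$, the images of two edges become independent, uniformly in $p$, as their distance tends to infinity. Since $T$ has bounded degree, only $O(k)$ pairs of edges lie within any fixed distance. By Chebyshev's inequality, with probability $1-o(1)$ the outcome $h$ satisfies
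\begin{align*}
|h^{-1}(i)|&=(\kappa w_i+o(1))\nu\quad\text{for all }i,\\
\sum_{xy\in E(T)}\log R_{h(x)h(y)}&=k\,\E\,p\log R+o(k),\\
-\log\mathbb P(h)&=k\bigl(\alpha H(I\mid I')+\beta H(I'\mid I)\bigr)+o(k).
\end{align*}
The third equation shows that at least $\exp(k(\alpha H(I\mid I')+\beta H(I'\mid I))-o(k))$ maps $h$ satisfy the first two.

Fix such a map. We count embeddings that send each $x$ into $V_{h(x)}$. Split $T$ into $O(L/\eps)$ subtrees of order at most $\eps\nu$, by repeatedly cutting off a minimal subtree $T_x$ with at least $\eps\nu/(2\Delta)$ vertices. Reserve a set $W_i\subseteq V_i$ of size $\lceil d\nu\rceil$ in each cluster. We embed the pieces one at a time, always placing a parent before its children.

At the start of a piece, let $U_i$ be the set of unused vertices of $V_i\setminus W_i$, so that $|U_i|\ge c_0\nu/2$. Let $x$ be a vertex of the piece and let $i=h(x)$. Call $v\in V_i$ \emph{suitable} for $x$ if, for each child $y$ of $x$ and $j=h(y)$, it is adjacent to at least an $(R_{ij}-\eps)$-fraction of $U_j$ and of $W_j$. At most $2\Delta\eps\nu$ vertices of $V_i$ are unsuitable.

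Send the root of the piece to a suitable unused reserved vertex adjacent to the image of its parent, if it has one. This is possible because $(d-\eps)d\nu>2\Delta\eps\nu+O(L/\eps)$. Send each other vertex $y$ of the piece, with parent $x$, to a suitable unused neighbor of the image of $x$ in $U_j$, where $j=h(y)$. If $u$ vertices of $V_j$ have been used so far, then the number of choices is at least
$$(R_{h(x)j}-\eps)|U_j|-\eps\nu-2\Delta\eps\nu\ge(1-o(1))R_{h(x)j}(\nu-u).$$
Omitting the factors of the roots of the pieces costs only $\nu^{O(L/\eps)}=e^{o(k)}$. Thus $h$ gives at least
$$e^{-o(k)}\prod_{xy\in E(T)}R_{h(x)h(y)}\prod_i(\nu)_{|h^{-1}(i)|}
=\nu^k\exp\bigl(k(\E\,p\log R-\E\Psi(w))-o(k)\bigr)$$
embeddings. Different maps give different embeddings, so the claim follows from \eqref{eq:entropy} and $L\nu=(1-o(1))n$.
\end{proof}

\subsection{Dense non-bipartite components}

Put $\sigma_0=1/7$ in case (A) and $\sigma_0=\beta$ in case (B). The \emph{weight} of a component $J$ of $R$ is $L^{-2}\sum_{i,j\in J}R_{ij}$.

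\begin{claim}\label{cl:dense}
Let $0\le\sigma\le\sigma_0$. Neither reduced matrix has a non-bipartite component $J$ with $|J|=(1-\sigma+o(1))L$ and weight at least $1/2-\sigma^2-o(1)$.
\end{claim}

\begin{proof}
Suppose that $J$ exists. We construct a plan to which Claim~\ref{cl:count} applies and for which $S_\alpha(p)-\E\Psi(w)$ exceeds $E_0$ by a positive constant. This contradicts the choice of $\chi$.

Decreasing $R$ can only decrease $S_\alpha(p)$. So we may set $R$ to zero outside $J$ and multiply it by a number in $[2/5,1]$, to arrange that $Z:=\E R=1/2-\sigma^2+o(1)$. All quantities below are bounded, and we suppress additive errors $o(1)$. Let $\theta_i=\E_jR_{ij}$. Then
$$0\le\theta_i\le1-\sigma\le2Z.$$
Our plans will be positive exactly where $R$ is. They satisfy the connectivity condition because $J$ is connected and not bipartite.

\medskip\noindent\textbf{Case (A).} Here $Z\ge47/98$. Define
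$$p_{ij}=\frac{R_{ij}(1+\theta_j-\theta_i)}{Z}.$$
This is a plan, because $R$ is symmetric and $1+\theta_j-\theta_i\ge\theta_j$. Put
$$\tau_i=\E_jR_{ij}\theta_j,\qquad \xi=\frac{\theta}{Z}-1,\qquad \eta=\frac{\theta^2-\tau}{Z}.$$
Then $\E\xi=\E\eta=0$, $f=1+\xi-\eta$ and $g=1+\xi+\eta$. We first treat $\alpha=4/5$, for which the load is $w=1+\xi-\frac35\eta$. Let $V=\E(w-1)^2$.

We have $0\le Z-\tau_i=\E_j(1-R_{ij})\theta_j\le1-\sigma-\theta_i$. It follows that
\begin{equation}\label{eq:bounds}
f\le1+\frac1{4Z}<\frac74,\qquad g\le\frac{2(1-\sigma)}Z-1\le3,\qquad w\le\frac5{12Z}+\frac35<1.47 .
\end{equation}
Since $\kappa\le5/8$, we get $\kappa w<0.92$. Moreover, $w$ has mean $1$ and vanishes outside $J$, so
\begin{equation}\label{eq:V}
\sigma\le V\le0.47 .
\end{equation}

Next we bound $S_{4/5}(p)$. We use the inequality $y\log y\ge y-1+\frac{3(y-1)^2}{2(y+2)}$ for $y\ge0$, familiar from the proof of Pinsker's inequality. Together with \eqref{eq:bounds} it gives
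$$\E f\log f\ge\tfrac25\,\E(\xi-\eta)^2,\qquad \E g\log g\ge\tfrac3{10}\,\E(\xi+\eta)^2 .$$
For $|y|\le1$ we have
$$\tfrac12\bigl((1+y)\log(1+y)+(1-y)\log(1-y)\bigr)=\sum_{j\ge1}\frac{y^{2j}}{2j(2j-1)}\le y^2\log2 .$$
Also $0\le\E R_{ij}(\theta_i-\theta_j)^2=2\,\E\theta(\theta^2-\tau)=2Z^2\,\E\xi\eta$. Pairing $(i,j)$ with $(j,i)$, we obtain
$$\E\,p\log(p/R)\le-\log Z+2Z\log2\cdot\E\xi\eta\le-\log Z+0.7\,\E\xi\eta .$$
Therefore
\begin{equation}\label{eq:S}
S_{4/5}(p)\ge\log Z+\E\bigl(0.32\xi^2-0.38\xi\eta+0.32\eta^2\bigr)\ge\log Z+0.3V .
\end{equation}
The last step holds because the quadratic form exceeds $0.3(\xi-\frac35\eta)^2$ by $0.02\xi^2-0.02\xi\eta+0.212\eta^2\ge0$.

If $\alpha>4/5$, choose $\lambda\in[0,1]$ with $\lambda\alpha+(1-\lambda)\beta=4/5$, and use the plan $p'=\lambda p+(1-\lambda)p^{\mathsf T}$. Its load is the same function $w=\frac45f+\frac15g$. By concavity,
$$S_\alpha(p')\ge\lambda S_\alpha(p)+(1-\lambda)S_\beta(p)=S_{4/5}(p).$$

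It remains to bound $\E\Psi(w)$. Let $\Theta$ be the quadratic polynomial that agrees with $\Psi$ at $8/5$ and is tangent to it at $2/5$. Since $\Psi'''>0$, we have $\Psi\le\Theta$ on $[0,8/5]$. The leading coefficient of $\Theta$ is
$$q=\frac{25}{36}\int_{2/5}^{8/5}\Bigl(\frac85-y\Bigr)\Psi''(y)\,dy .$$
From $\kappa\le\Psi''(y)\le1/(8/5-y)$ we get $\kappa/2\le q\le5/6$. Now
$$\E\Psi(w)\le\Theta(1)+qV,\qquad E_0\le E(4/5)=-\log2-\Theta(1)-\tfrac9{25}q .$$
By \eqref{eq:S}, the exponent given by Claim~\ref{cl:count} exceeds $E_0$ by at least
$$D(q)=\log(1-2\sigma^2)+0.3V-q\bigl(V-\tfrac9{25}\bigr).$$
Using \eqref{eq:V} and $\sigma\le1/7$, we find
$$D(0)\ge-\tfrac{98}{47}\sigma^2+0.3\sigma\ge0,\qquad
D(5/6)\ge\log\tfrac{47}{49}+0.3-\tfrac8{15}\cdot0.47>0.007 .$$
As $D$ is affine, $D(q)\ge\kappa/250$, as required.

\medskip\noindent\textbf{Case (B).} Take $p=R/Z$. Then $f=g=w=\theta/Z\le2$ and $\kappa<1/4$. The function $w\log w-\Psi(w)$ is convex for $\kappa w\le1/2$, so Jensen's inequality on $J$ gives
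$$S_\alpha(p)-\E\Psi(w)\ge\log\frac{Z}{(1-\sigma)^2}+\ell(1-\sigma,1).$$
We have $\ell(1-\sigma,1)\ge\ell(1,1)+\log\frac{1-\sigma-\kappa}{1-\kappa}$ and $\ell(1,1)=E(1/2)+\log2$. Hence the right side is at least
$$E(1/2)+\log\frac{(1-2\sigma^2)(1-\sigma-\kappa)}{(1-\sigma)^2(1-\kappa)} .$$
The numerator minus the denominator is $\sigma\bigl((1-\sigma)(1-2\sigma)-\kappa(2-3\sigma)\bigr)$. This is nonnegative, because $1-\sigma\ge1/2$ and $1-2\sigma\ge\alpha-\beta\ge4\kappa$. Finally, $E(1/2)>E_0$ by \eqref{eq:concave}.
\end{proof}

\subsection{Unbalanced monochromatic cuts}

\begin{claim}\label{cl:cut}
Let $\sigma_0\le\sigma<1/2$. There are no disjoint vertex sets of sizes $(1-\sigma+o(1))n$ and $(\sigma+o(1))n$ between which one color has density $1-o(1)$.
\end{claim}

\begin{proof}
Suppose that such sets exist. After deleting $o(n)$ vertices, every vertex is joined in that color to all but $o(n)$ vertices of the other set. We have $\kappa\alpha\le1/2<1-\sigma$. We also have $\kappa\beta<\sigma_0$, since $\kappa\beta\le1/8$ in case (A). So we may embed $T$ greedily, with its larger class in the larger set. The number of these embeddings has rate
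$$\varphi(\sigma)=\ell(1-\sigma,\alpha)+\ell(\sigma,\beta).$$
The function $\varphi$ is concave and $\varphi(1/2)=E_0$. To reach a contradiction, it is enough to show that $\varphi(\sigma_0)>E_0$.

In case (B), $\varphi(\beta)=\alpha\log\alpha+\beta\log\beta-\Psi(1)\ge E(1/2)>E_0$.

In case (A), $\ell(6/7,\alpha)-\ell(1/2,\alpha)\ge\alpha\log(12/7)\ge4\beta\log(12/7)$. The quantity $\beta^{-1}(\ell(1/2,\beta)-\ell(1/7,\beta))$ is the mean of the increasing function $\log(1/2-y)-\log(1/7-y)$ over $[0,\kappa\beta]$. It is at most the mean over $[0,1/8]$, which is at most
$$\log\tfrac7{16}-\bigl(\log\tfrac17-1\bigr)=\log\tfrac{49e}{16}.$$
Since $49e/16<8.4<(12/7)^4$, we conclude that $\varphi(1/7)>E_0$.
\end{proof}

\subsection{Closeness to the split coloring}

Let $R$ and $Q$ be the red and blue reduced matrices. Then $R+Q\le1$ and $\E(R+Q)=1-o(1)$. Let $J$ be a largest blue component, and suppose that $|J|/L\to1-\sigma$. By exchanging the colors, we may assume that some red component is at least as large as $J$. The matrix $Q$ vanishes between $J$ and its complement, so Claim~\ref{cl:cut} gives
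$$\sigma<\sigma_0\quad\text{or}\quad\sigma\ge1/2 .$$

There is a red component with $(1-o(1))L$ vertices. For $\sigma=0$ this holds by our assumption. For $\sigma>0$, the blue components can be grouped into two sets of size $\Omega(L)$. Between these sets $R$ has average $1-o(1)$, which yields the required component.

Suppose that $\lim\E R<1/2$. Then $\lim\E Q>1/2$. Since $\E Q\le|J|/L$, this forces $\sigma<1/2$, and so $\sigma<\sigma_0$. The other blue components have total weight at most $\sigma^2+o(1)$. Thus the limiting weight of $J$ is greater than $1/2-\sigma^2\ge(1-\sigma)^2/2$, and $J$ is not bipartite. This contradicts Claim~\ref{cl:dense}.

Hence the large red component has weight at least $1/2-o(1)$. By Claim~\ref{cl:dense} with $\sigma=0$, it is bipartite. Its two sides must then have size $(1/2+o(1))L$, and $R$ has average $1-o(1)$ between them and vanishes inside them. So $\chi$ differs from $\chi_n$ on $o(n^2)$ edges, which proves Theorem~\ref{thm:stab}.

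\section{Proofs of Theorems \ref{thm:exact} and \ref{thm:order}}\label{sec:exact}

\subsection{Three ways to cut a tree}

Call a sequence of partitions $V(T)=X\cup Y$ \emph{even} if $|X|/k$ tends to a limit in the open interval $(\beta,\alpha)$. This notion is symmetric in $X$ and $Y$.

\begin{claim}\label{cl:tree}
Along a subsequence, $T$ has an even partition of each of the following kinds.
\begin{enumerate}
\item[(a)] All edges but one run between $X$ and $Y$.
\item[(b)] The edges between $X$ and $Y$ form an induced matching of size at most a constant $K_1$.
\item[(c)] Provided that $\alpha>2/3$: all edges between $X$ and $Y$ have a common end in $X$.
\end{enumerate}
\end{claim}

\begin{proof}
Root $T$ arbitrarily.

(a) Give the vertices of the larger class value $1$ and the others value $-1$. The total value is $t=t_1-t_2$. Let $T_x$ be a minimal subtree of value at least $t/(2\Delta)$. Its value $t'$ is at most $1+t/2$, so $x$ is not the root. Exchange the two classes inside $T_x$. The resulting partition has a part of size $t_1-t'$, so it is even. Only the edge from $x$ to its parent lies within a part.

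(b) Let $\gamma=(\alpha-\beta)/8$. We maintain a number $\rho$ and a family $\mathcal F$ of disjoint subtrees $T_v$ of total order at least $\rho$. Initially $\rho=k/2$, $\mathcal F=\{T\}$ and $X=\emptyset$. While $\rho>\gamma k$, perform the following step.

If some member of $\mathcal F$ has more than $\rho$ vertices, take a minimal subtree $T_x$ of it with more than $\rho$ vertices, and replace $\mathcal F$ by $\{T_x\}$. Otherwise let $T_x$ be a largest member of $\mathcal F$. Let $y$ be a child of $x$ with $|T_y|$ maximal, so that $|T_y|\le\rho$. Add $T_y$ to $X$, and decrease $\rho$ by $|T_y|+\Delta$. In $\mathcal F$, replace $T_x$ by the subtrees rooted at the grandchildren of $x$ outside $T_y$. The total order of $\mathcal F$ is still at least $\rho$.

In step $j$ we have $|\mathcal F|\le j\Delta^2$, so $\rho$ decreases by at least $|T_x|/\Delta\ge\rho/(j\Delta^3)$. As the harmonic series diverges, the process stops within $K_1=K_1(\Delta,\gamma)$ steps. For large $k$, each chosen $x$ does have a child, since $|T_x|\ge\gamma k/(K_1\Delta^2)$. At the end, $k/2-\gamma k-K_1\Delta\le|X|\le k/2$, so the partition is even. The edges leaving $X$ are the chosen edges $xy$. No vertex remaining in $\mathcal F$ is equal or adjacent to an end of a chosen edge, so these edges form an induced matching.

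(c) Let $T_x$ be a minimal subtree with more than $k/3$ vertices. Add the subtrees rooted at the children of $x$ to $Y$ one at a time, until $|Y|>k/3-1$. Then $|Y|\le2k/3$, and $[1/3,2/3]\subset(\beta,\alpha)$.
\end{proof}

\subsection{The structure of an extremal coloring}

Let $\chi$ be an extremal coloring, so that $N(\chi)\le N(\chi_n)$. Apply Theorem~\ref{thm:stab} and discard $o(n)$ vertices. We obtain disjoint sets $A_0,B_0$ of size $(1/2-o(1))n$ in which every vertex has $o(n)$ red neighbors in its own set and $o(n)$ blue neighbors in the other.

\begin{fact}\label{fact}
There do not exist an even partition $X\cup Y$, a set $S\subseteq V(T)$ of bounded size, a color, and an embedding of $T[S]$ in that color with the following two properties.
\begin{enumerate}
\item[(1)] If the color is red, every edge of $T-S$ runs between $X$ and $Y$. If it is blue, no edge of $T-S$ does.
\item[(2)] If $u\in S$ has a neighbor in $X\setminus S$, then the image of $u$ is joined in that color to all but $o(n)$ vertices of $A_0$. The same holds for $Y\setminus S$ and $B_0$.
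\end{enumerate}
\end{fact}

\begin{proof}
Suppose that they exist. Embed $X\setminus S$ into $A_0$ and $Y\setminus S$ into $B_0$ greedily. At each step, the at most $\Delta$ neighbors already embedded exclude $o(n)$ vertices. Since the partition is even, $\Omega(n)$ vertices of each set remain unused. So the number of extensions has rate $E(x)$, where $x=\lim|X|/k$. By \eqref{eq:concave}, this contradicts $N(\chi)\le N(\chi_n)$.
\end{proof}

No vertex $v$ has at least $\Delta$ red neighbors in each of $A_0$ and $B_0$. Otherwise, take the partition from Claim~\ref{cl:tree}(a), and let $x$ be an end of its exceptional edge. Send $x$ to $v$. Send the neighbors of $x$ in $X$ and in $Y$ to red neighbors of $v$ in $A_0$ and in $B_0$, respectively. This contradicts Fact~\ref{fact}.

We may therefore partition $V(K_n)=A\cup B$, with $A_0\subseteq A$ and $B_0\subseteq B$, so that every vertex of $A$ has fewer than $\Delta$ red neighbors in $A_0$, and every vertex of $B$ has fewer than $\Delta$ red neighbors in $B_0$. Let $\Gamma$ be the graph of blue edges between $A$ and $B$.

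\begin{claim}\label{cl:structure}
The graph $\Gamma$ has a vertex cover of size at most $2K_1$. If $\alpha>2/3$, then $\Gamma$ has at most $2K_1\Delta$ edges, and $A$ and $B$ are blue cliques.
\end{claim}

\begin{proof}
Suppose that $\Gamma$ has a matching of size $K_1$. Map the induced matching of Claim~\ref{cl:tree}(b) into it, with the ends in $X$ going to $A$. This contradicts Fact~\ref{fact}. So the ends of a maximal matching form the required cover.

Let $\alpha>2/3$. Suppose that some vertex, say in $A$, has degree at least $\Delta$ in $\Gamma$. Map the star between $X$ and $Y$ from Claim~\ref{cl:tree}(c) into the edges of $\Gamma$ at this vertex. This again contradicts Fact~\ref{fact}. Thus $\Gamma$ has maximum degree less than $\Delta$, and at most $2K_1\Delta$ edges.

Finally, suppose that there is a red edge inside a part, say $A$. Both of its ends are joined in red to all but $\Delta$ vertices of $B_0$. Take the partition from Claim~\ref{cl:tree}(a), named so that the exceptional edge lies in $X$. Mapping that edge to the red edge contradicts Fact~\ref{fact}.
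\end{proof}

\subsection{Counting monochromatic trees}

Let $h(u,v)=(u)_{t_1}(v)_{t_2}$. For $u,v=(1/2+o(1))n$ with $u\ge t_1$,
\begin{equation}\label{eq:shift}
\frac{h(u+1,v-1)}{h(u,v)}=\frac{(u+1)(v-t_2)}{(u+1-t_1)v}\longrightarrow
\varrho:=\frac{1-2\kappa\beta}{1-2\kappa\alpha}\in(1,\infty].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Here $\alpha>2/3$, so all of Claim~\ref{cl:structure} applies. Assume that $|A|\ge|B|$, and write $|A|=a+j$ and $|B|=b-j$, where $0\le j=o(n)$. By symmetry, each cross-edge lies in a fraction $(k-1)/(|A||B|)$ of the red embeddings in $\chi(|A|,|B|)$. Since $\Gamma$ has boundedly many edges,
\begin{equation}\label{eq:redcount}
N(\chi)\ge\bigl(1-O(1/k)\bigr)\bigl(h(a+j,b-j)+h(b-j,a+j)\bigr).
\end{equation}
On the other hand, $N(\chi)\le(1+o(1))F_{t_2}$, where $F_{t_2}=h(a,b)+h(b,a)$ and $h(a,b)\ge h(b,a)$.

Suppose that $j\ge1$. If $\varrho=\infty$ or $j\to\infty$, then \eqref{eq:shift} gives $h(a+j,b-j)\ge3h(a,b)\ge\frac32F_{t_2}$, a contradiction. Otherwise we may take $j$ constant, and the right side of \eqref{eq:redcount} is
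$$(\varrho^j+o(1))h(a,b)+(\varrho^{-j}+o(1))h(b,a)\ge\Bigl(\frac{\varrho^j+\varrho^{-j}}2+o(1)\Bigr)F_{t_2}.$$
This is also a contradiction. Hence $j=0$. Together with \eqref{eq:redcount} and $F_0\le e^{-\Omega(k)}F_{t_2}$, this proves (i).

For (ii), consider recoloring one cross-edge $uv$ of $\chi_n$. This destroys exactly $(k-1)F_{t_2}/(ab)$ red embeddings. A new blue embedding sends some edge $e$ of $T$ to $uv$, and sends the two components of $T-e$ into the two cliques. For a given $e$, with $s=s(e)$, the number of these embeddings is
$$(a-1)_{s-1}(b-1)_{k-s-1}+(a-1)_{k-s-1}(b-1)_{s-1}=\frac{F_s}{ab}.$$
When several cross-edges are recolored, these blue embeddings are distinct for different edges, and the red losses are subadditive. So recoloring any $i$ cross-edges gives a coloring $\chi'$ with
$$N(\chi')\ge N(\chi_n)+\frac{i}{ab}\Bigl(\sum_eF_{s(e)}-(k-1)F_{t_2}\Bigr),$$
with equality when $i=1$. Combined with (i), this proves (ii).
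\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Case (A) is covered by Theorem~\ref{thm:exact}, so assume (B). Delete a vertex cover of $\Gamma$ of size at most $2K_1$. What remains contains a red complete bipartite graph whose sides have sizes $u\ge v$, both $(1/2+o(1))n$, with $u+v\ge n-2K_1$. By \eqref{eq:shift}, making the sides more equal only decreases $h(u,v)$. Hence
$$N(\chi)\ge h(u,v)\ge h(a-K_1-1,\,a-K_1-1).$$
Since $a-t_1\ge k$, the right side is $\Omega(h(a,a))=\Omega(N(\chi_n))$.
\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

\subsection{The criterion at the threshold}

By Theorem~\ref{thm:MPY}, $r(T)=2t_1-1$. Apply Theorem~\ref{thm:exact} with $C=2$ and $n=2t_1-1$. Then $a=t_1$, $F_0=0$ and $F_{t_2}=t_1!\,(t_1-1)_{t_2}$, which gives both bounds on $m(T)$.

By \eqref{eq:F}, the ratio $F_j/F_{t_2}$ equals $\binom{t_1-t_2}{j-t_2}$ for $t_2\le j\le k/2$, and vanishes for $j<t_2$. So the criterion for equality reads
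$$\sum_{e:\,s(e)\ge t_2}\binom{t_1-t_2}{s(e)-t_2}\ge k-1 .$$

Suppose that $\sum_e\max\{s(e)-t_2,0\}\ge2$. Then some edge has $s(e)\ge t_2+2$, or two edges have $s(e)=t_2+1$. In both cases the left side is at least $2(t_1-t_2)\ge6k/5$, so the inequality is strict.

Otherwise, the edges with $s(e)>t_2$ contribute at most $t_1-t_2$. The edges with $s(e)=t_2$ cut off pairwise disjoint subtrees, so there are at most $k/t_2=O(1)$ of them. The left side is then at most $t_1-t_2+O(1)<k-1$. This completes the proof of Theorem~\ref{thm:threshold}.

\subsection{Caterpillars and complete trees}

If some edge has $s(e)\ge t_2+\Omega(k)$, then \eqref{eq:Fratio} gives $F_{s(e)}\ge e^{\Omega(k)}F_{t_2}$. In that case $\chi_n$ is the only extremal coloring for every $n$ covered by Theorem~\ref{thm:exact}. A caterpillar has an edge with $s(e)\ge k/2-\Delta$. A complete $d$-ary tree has $t_1\ge dt_2$, so $t_2\le k/(d+1)$, while the edges at its root have $s(e)=(k-1)/d$. This gives the exact values stated in the introduction.

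\section{Concluding Remarks}\label{sec:remarks}

Condition (B) has the right order of magnitude. If $a'=(n+t_1)/2$ is an integer, then $\chi(a',n-a')$ has $\Theta((a')_k)$ monochromatic embeddings of $T$. For small $\kappa$, their rate minus $E_0$ is
$$\kappa\alpha(\alpha-\beta)-\frac{\kappa^2}8+O\bigl(\kappa^2(\alpha-\beta)+\kappa^3\bigr).$$
This is negative when $\kappa=5(\alpha-\beta)$ is small. So Theorem~\ref{thm:order} becomes false if the constant $4$ in (B) is replaced by $1/5$.

The ratio $2$ in Theorem~\ref{thm:exact} cannot be lowered. Let $T$ consist of three branches of equal order at a common vertex, with $t_2\ge k/3+\Omega(k)$. Recolor blue all edges at one vertex of $\chi_n$. This destroys a positive proportion of the red copies. Every new blue copy has at most $k/3$ of its other vertices in one of the two cliques, so by \eqref{eq:Fratio} the new copies are exponentially fewer than those destroyed.

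We have not determined $m(T)$ when $t_1<4t_2$. We expect Theorem~\ref{thm:exact} to hold for all $r(T)\le n\le Ck$ as soon as $t_1\ge(2+1/C)t_2$. The only missing ingredient is Theorem~\ref{thm:stab} in that range. Claim~\ref{cl:dense} works with a single color of density about $1/2$, and such an argument cannot go below the ratio $1+\sqrt2$. Indeed, at $n=2t_1-1$, a clique on $n/\sqrt2$ vertices has half of the edges but is then too small to contain $T$. Reaching the ratio $2$ will require using both colors together.

\end{document}
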